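\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\fin}{f^{\mathrm{in}}}
\newcommand{\gin}{g^{\mathrm{in}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tA}{{}^t\partial_xA}

\begin{document}

\title{A short proof of the averaging limit for charged particles in fast oscillating magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A magnetic field of moderate size can confine a plasma if it oscillates rapidly in time. Bostan identified the limit of the Vlasov equation in this regime and proved two-scale convergence, confinement, and a first order error estimate in $L^2$. We give short proofs of these three theorems. After a linear change of variables, the error estimate follows from one integration by parts and Gronwall's lemma. It holds in every Lebesgue norm, for compactly supported Lipschitz data and Lipschitz electric fields with no regularity in time.
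\end{abstract}

\section{Introduction}

Fusion devices rely on magnetic fields to keep a hot plasma away from the walls. In the absence of collisions, the density $f^\eps\geq0$ of particles with mass $m$ and charge $e$, at position $x\in\R^3$ and momentum $p\in\R^3$, obeys
\[
\partial_tf^\eps+\frac pm\cdot\nabla_xf^\eps+e\Big(E^\eps+\frac pm\wedge B^\eps\Big)\cdot\nabla_pf^\eps=0 .
\]
The best known regime is that of a field $B^\eps$ of size $1/\eps$, which leads to guiding-center models. It has been treated by two-scale convergence \cite{FS}, by compactness \cite{GS}, by ergodic averages \cite{B10}, and through the characteristics \cite{CCL,FR}.

Bostan \cite{B} considered instead a bounded field $B^\eps=\theta(t/\eps)(0,0,B)$, with $\theta\in C^1(\R)$ of period $T$. Set
\[
Jx=(x_2,-x_1,0),\qquad \omega=\frac{eB}{2m};
\]
in \cite{B} these are written ${}^\perp x$ and $\omega_c/2$. The electric field is the sum of a given field $E=-\nabla_x\phi$ and of the induced field $\frac{B}{2\eps}\theta'(t/\eps)Jx$. The problem to be studied is therefore
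\begin{equation}\label{vlasov}
\begin{gathered}
\partial_tf^\eps+\frac pm\cdot\nabla_xf^\eps+\Big(eE+\frac{m\omega}{\eps}\theta'(t/\eps)Jx+2\omega\theta(t/\eps)Jp\Big)\cdot\nabla_pf^\eps=0,\\
f^\eps(0)=\fin .
\end{gathered}
\end{equation}
The main results of \cite{B} are that $f^\eps$ two-scale converges to the solution $f^0$ of an averaged model, that this model confines the particles, and that $f^\eps(t)-f^0(t,t/\eps)=O(\eps)$ in $L^2$ for smooth data.

The only proof of this estimate known to us is the one in \cite{B}. It lifts \eqref{vlasov} to a seven dimensional phase space and builds a first order corrector. This requires Poincar\'e and Sobolev inequalities for the singular operator, a family of vector fields commuting with it, and uniform bounds on the support and on the derivatives of the lifted solution.

We use none of these. In terms of the canonical momentum, the exact equation has no term of size $1/\eps$, and its vector field differs from the averaged one by a zero mean periodic matrix applied to the phase space variable. One integration by parts then shows that the two backward characteristics through a given point stay $O(\eps)$ apart. This bounds the difference of the densities pointwise. The same integration by parts gives the two-scale limit.

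The ingredients are classical, and our contribution is the shorter proof, together with the weaker hypotheses it allows. The canonical momentum already appears in \cite{B}, in the formal expansion and in the limit model. The energy used for confinement also comes from there. The characteristics of \eqref{vlasov} are studied numerically in \cite{ABC} where, to the best of our recollection, the same variables are used for $\eps>0$. Bounding an oscillating integral and then applying Gronwall's lemma is a standard device in the averaging of differential equations \cite{BM,Bes,SVM}. Estimates on characteristics are turned into estimates on densities in \cite{FR}, for strong magnetic fields and in a Wasserstein distance, and in \cite{IM,Ni}, for periodic homogenization. We invoke no averaging theorem and no two-scale compactness theorem.

Section \ref{model} contains the change of variables and the statements, and Section \ref{average} the averaging lemma. Two-scale convergence and confinement are proved in Section \ref{limit}. The error estimate is proved in Section \ref{asym}, which does not depend on Section \ref{limit}. Section \ref{threeD} covers non homogeneous magnetic fields.

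\section{The model and the main results}\label{model}

We write $\ave a=\frac1T\int_0^Ta(s)\dd s$. In the limit problem of \cite{B} the fast time $s$ is a parameter:
\begin{equation}\label{limf}
\begin{gathered}
\partial_tf^0+\Big(\frac pm-\omega(\theta(s)-\ave\theta)Jx\Big)\cdot\nabla_xf^0\hspace{6cm}\\
+\Big(eE+\omega(\theta(s)+\ave\theta)Jp+m\omega^2(\ave{\theta^2}-\theta^2(s))J^2x\Big)\cdot\nabla_pf^0=0,\\
f^0(0,s,x,p)=\fin\big(x,p-m\omega(\theta(s)-\theta(0))Jx\big).
\end{gathered}
\end{equation}

All our vector fields $W$ are divergence free and belong to $L^1_\loc(\R_+;L^\infty_\loc(\R^6))$. A weak solution of $\partial_tu+W\cdot\nabla u=0$, $u(0)=u^{\rm in}$, is a function $u\in L^\infty_\loc(\R_+;L^2(\R^6))$ such that
\begin{equation}\label{weak}
\int_0^\infty\!\!\int u\,(\partial_t\varphi+W\cdot\nabla\varphi)\dd z\dd t+\int u^{\rm in}\varphi(0)\dd z=0
\end{equation}
for all $\varphi\in C^1_c([0,\infty)\times\R^6)$. We always take the representative which is weakly continuous in time.

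The canonical momentum is $q=p-m\omega\theta(s)Jx$. Put $z=(x,q)$ and
\[
S_s(x,p)=\big(x,\,p-m\omega\theta(s)Jx\big),\qquad \gin=\fin\circ S_0^{-1}.
\]
Each $S_s$ is linear and has determinant one. Define
\[
M(s)=\begin{pmatrix}\omega\theta(s)J&\frac1m\mathrm{Id}\\[2pt] m\omega^2\theta^2(s)J^2&\omega\theta(s)J\end{pmatrix},
\qquad V(t,s,z)=M(s)z+\begin{pmatrix}0\\ eE(t,x)\end{pmatrix},
\]
and let $V^\eps(t,z)=V(t,t/\eps,z)$ and $V^0(t,z)=\ave{V(t,\cdot,z)}$. We consider the problems
\begin{equation}\label{eqg}
\partial_tg^\eps+V^\eps\cdot\nabla_zg^\eps=0,\qquad g^\eps(0)=\gin,\qquad \eps\geq0 ,
\end{equation}
the value $\eps=0$ being included.

\begin{pro}\label{change}
Let
\begin{equation}\label{fg}
f^\eps(t)=g^\eps(t)\circ S_{t/\eps}\quad(\eps>0),\qquad f^0(t,s)=g^0(t)\circ S_s .
\end{equation}
Then $f^\eps$ is a weak solution of \eqref{vlasov} if and only if $g^\eps$ is a weak solution of \eqref{eqg}. For each $s$, the same equivalence holds between \eqref{limf} and \eqref{eqg} with $\eps=0$.
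\end{pro}

\begin{proof}
Both changes of variables are $C^1$ diffeomorphisms of $[0,\infty)\times\R^6$ which preserve time and measure, and they match the initial data. It is enough to transform the vector fields. For \eqref{vlasov}, with $\theta=\theta(t/\eps)$,
\[
\dot x=\frac pm,\qquad \dot q=\dot p-\frac{m\omega}\eps\theta'Jx-\omega\theta Jp=eE+\omega\theta Jp .
\]
Substituting $p=q+m\omega\theta Jx$ gives $\dot z=V^\eps$. Now freeze $\theta=\theta(s)$ and start from $\dot z=V^0$. Then
\begin{align*}
\dot x&=\frac qm+\omega\ave\theta Jx=\frac pm-\omega(\theta-\ave\theta)Jx,\\
\dot p&=eE+\omega\ave\theta Jq+m\omega^2\ave{\theta^2}J^2x+m\omega\theta J\dot x\\
&=eE+\omega(\theta+\ave\theta)Jp+m\omega^2(\ave{\theta^2}-\theta^2)J^2x,
\end{align*}
which is the field in \eqref{limf}.
\end{proof}

Let $C_\#(\R;L^2)$ be the space of continuous $T$ periodic functions with values in $L^2(\R^6)$. As in \cite{Ng,Al,B}, we say that $f^{\eps_n}$ two-scale converges to $f^0$ if
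\[
\int_0^I\!\!\int f^{\eps_n}(t)\,\varphi(t,t/\eps_n)\dd x\dd p\dd t\longrightarrow\int_0^I\!\!\int\ave{f^0\varphi}\dd x\dd p\dd t
\]
for all $I>0$ and all $\varphi\in L^2([0,I];C_\#(\R;L^2))$. The following three statements correspond to Theorems 2.1, 2.2 and 2.3 of \cite{B}.

\begin{thm}\label{thweak}
Let $E\in L^1_\loc(\R_+;L^\infty(\R^3))$ and $\fin\in L^2(\R^6)$. Let $(f^\eps)_{\eps>0}$ be a family of weak solutions of \eqref{vlasov}, bounded in $L^\infty(\R_+;L^2(\R^6))$. Along some sequence $\eps_n\searrow0$ it two-scale converges to a function $f^0(t,s)=g^0(t)\circ S_s$ which is, for every $s$, a weak solution of \eqref{limf}.
\end{thm}

For the confinement result we take $\phi\in C^1(\R_+\times\R^3)$ and set
\begin{align*}
\chi(x,q)&=\frac1{2m}\big|q+m\omega\ave\theta Jx\big|^2+\frac{m\omega^2}2\big(\ave{\theta^2}-\ave\theta^2\big)|Jx|^2,\\
\Sigma(t)&=\int_0^t\sup_{y\in\R^3}\{e\,\partial_t\phi(r,y)\}\dd r,\\
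U(t,x)&=e\phi(t,x)-\Sigma(t)+\frac{m\omega^2}2\big(\ave{\theta^2}-\ave\theta^2\big)|Jx|^2 .
\end{align*}

\begin{thm}\label{thconf}
Suppose that $U(t,x)\to+\infty$ as $|Jx|\to\infty$, uniformly in $t$ and $x_3$, and that
\[
0\leq\fin(x,p)\leq\lambda\big(\chi(S_0(x,p))+e\phi(0,x)\big)
\]
for some function $\lambda$ vanishing on $[L,\infty)$. Let $f^0$ solve \eqref{limf} in one of the following senses:
\begin{itemize}
\item[(a)] it is obtained by transporting the initial datum along characteristics;
\item[(b)] it is a nonnegative weak solution, and $E\in L^1_\loc(\R_+;L^\infty(\R^3))$.
\end{itemize}
Then there is $R>0$ such that $\supp f^0(t,s)\subset\{|Jx|\leq R\}$ for all $t\geq0$ and $s\in\R$.
\end{thm}

\begin{thm}\label{thstrong}
Let $E\in L^1_\loc(\R_+;W^{1,\infty}(\R^3))$, and let $\fin$ be Lipschitz with compact support. Let $f^\eps$ and $f^0$ solve \eqref{vlasov} and \eqref{limf}. For every $I>0$ there is a constant $C(I)$ such that
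\[
\|f^\eps(t)-f^0(t,t/\eps)\|_{L^\alpha(\R^6)}\leq C(I)\,\eps
\]
for all $t\in[0,I]$, $\eps>0$ and $1\leq\alpha\leq\infty$.
\end{thm}

\begin{remark}
Theorem 2.3 of \cite{B} is the case $\alpha=2$, under the stronger assumptions $\fin\in W^{2,\infty}$, $E\in L^1_\loc(\R_+;W^{2,\infty})$ and $\partial_tE\in L^1_\loc(\R_+;L^\infty)$.

In the other two statements we have spelled out conventions that are tacit in \cite{B}. The proof of Theorem 2.1 there applies compactness to a bounded family; the bound is automatic when $E\in L^1_\loc(\R_+;W^{1,\infty})$. The proof of Theorem 2.2 uses the nonnegativity of the density and a maximum principle. Since $\phi\in C^1$ does not by itself guarantee uniqueness, we treat both (a) and (b).
\end{remark}

\section{Averages along the fast time}\label{average}

The following inequality is our only tool for handling the oscillations.

\begin{lemma}\label{osc}
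Let $a$ be a continuous $T$ periodic function, scalar or matrix valued, with $\ave a=0$. If $u$ is absolutely continuous on $[\tau,t]$, then
\[
\Big|\int_\tau^ta(r/\eps)u(r)\dd r\Big|\leq\eps T\max|a|\,\Big(\max_{[\tau,t]}|u|+\int_\tau^t|u'(r)|\dd r\Big).
\]
\end{lemma}

\begin{proof}
Let $b(r)=\int_\tau^ra(r'/\eps)\dd r'$. Complete periods contribute nothing, so $|b|\leq\eps T\max|a|$. The integral to be estimated equals $b(t)u(t)-\int_\tau^tbu'\dd r$.
\end{proof}

We also recall the method of characteristics (see for instance \cite{DL,AC}). Let $W\in L^1_\loc(\R_+;W^{1,\infty}_\loc(\R^6))$ be divergence free, with $|W(t,z)|\leq\ell(t)(1+|z|)$ for some $\ell\in L^1_\loc(\R_+)$. Then $\dot Z=W(\tau,Z)$ has a unique solution $Z(\tau;t,z)$, $\tau\geq0$, equal to $z$ at time $t$. The maps $Z(\tau;t,\cdot)$ preserve the Lebesgue measure. For $u^{\rm in}\in L^2$, the only solution of \eqref{weak} is
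\begin{equation}\label{char}
u(t,z)=u^{\rm in}(Z(0;t,z)).
\end{equation}

\section{The limit model}\label{limit}

\begin{proof}[Proof of Theorem \ref{thweak}]
The functions $g^\eps$ defined by \eqref{fg} solve \eqref{eqg} and are bounded in $L^\infty(\R_+;L^2)$, say by $N$. Choose $\eps_n\searrow0$ such that $g^{\eps_n}$ converges weakly-$\star$ to some $g^0$. We claim that, for every $I>0$ and every $\Phi\in\mathcal X=L^1([0,I];C_\#(\R;L^2))$,
\begin{equation}\label{claim}
\int_0^I\!\!\int g^{\eps_n}(t,z)\,\Phi(t,t/\eps_n,z)\dd z\dd t\longrightarrow\int_0^I\!\!\int g^0\ave\Phi\dd z\dd t .
\end{equation}
Both sides are linear in $\Phi$ and bounded by $N\|\Phi\|_{\mathcal X}$. By density we may take $\Phi=\eta(t)a(s)\psi(z)$, with $\eta\in C^1([0,I])$, $a$ continuous and periodic, and $\psi\in C^1_c(\R^6)$. By \eqref{eqg}, the function $u_n(t)=\int g^{\eps_n}(t)\psi\dd z$ is absolutely continuous, with
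\[
|u_n|\leq N\|\psi\|_{L^2},\qquad
|u_n'|=\Big|\int g^{\eps_n}V^{\eps_n}\cdot\nabla\psi\dd z\Big|\leq C_\psi N\big(1+\|E(t)\|_{L^\infty}\big).
\]
Lemma \ref{osc}, applied to $a-\ave a$ and $\eta u_n$, lets us replace $a(t/\eps_n)$ by $\ave a$ at a cost $O(\eps_n)$. Weak-$\star$ convergence then gives \eqref{claim}.

We use \eqref{claim} twice. First take $\Phi=\partial_t\varphi+V(t,s,z)\cdot\nabla_z\varphi$, where $\varphi$ is a test function in \eqref{weak} and $I$ is large. This shows that $g^0$ is a weak solution of \eqref{eqg} with $\eps=0$. By Proposition \ref{change}, $f^0(t,s)=g^0(t)\circ S_s$ solves \eqref{limf}.

Next, let $\varphi\in L^2([0,I];C_\#(\R;L^2))$ and take $\Phi(t,s)=\varphi(t,s)\circ S_s^{-1}$. This function is in $\mathcal X$, because composition with $S_s^{-1}$ is an isometry of $L^2$, periodic and strongly continuous in $s$. In the variables $(x,p)$, \eqref{claim} is then the required two-scale convergence.
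\end{proof}

\begin{proof}[Proof of Theorem \ref{thconf}]
Fix $s$ and pass to $g^0(t)=f^0(t,s)\circ S_s^{-1}$. The hypothesis on $U$ forces $\Sigma$ to be finite, hence locally absolutely continuous. Let $H=\chi+e\phi-\Sigma$. Since ${}^tJ=-J$, we have $V^0=(\nabla_qH,-\nabla_xH)$, and so
\[
DH=e\,\partial_t\phi-\Sigma'\leq0,\qquad\text{where } D=\partial_t+V^0\cdot\nabla_z .
\]
Choose $R$ such that $U>L$ whenever $|Jx|>R$. Since $H\geq U$ and $S_s$ leaves $x$ unchanged, it suffices to show that $g^0(t)$ vanishes on $\{H(t)>L\}$. This is true at $t=0$ by hypothesis. In case (a) it remains true because $H$ is nonincreasing along characteristics.

In case (b), write $|V^0|\leq\ell(t)\sqrt{1+|z|^2}$ with $\ell\in L^1_\loc(\R_+)$. The function $G=\ln\sqrt{1+|z|^2}+\int_0^t\ell$ satisfies $DG\geq0$. For $k>0$ let
\[
\Psi=(H-L)_+^2\,(k-G)_+^2 .
\]
Then $\Psi\geq0$ has bounded support in $z$, and $D\Psi\leq0$. It is an admissible test function, as one sees by approximating $\Sigma$ and $\int_0^t\ell$ in $W^{1,1}_\loc$ by $C^1$ functions. Since $g^0\geq0$,
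\[
0\leq\int g^0(t)\Psi(t)\dd z\leq\int\gin\Psi(0)\dd z=0 .
\]
As $k$ is arbitrary, $g^0(t)=0$ almost everywhere on $\{H(t)>L\}$.
\end{proof}

\section{The error estimate}\label{asym}

\begin{proof}[Proof of Theorem \ref{thstrong}]
By Proposition \ref{change},
\[
f^\eps(t)-f^0(t,t/\eps)=\big(g^\eps(t)-g^0(t)\big)\circ S_{t/\eps},
\]
and $S_{t/\eps}$ preserves the measure. So it suffices to estimate $g^\eps-g^0$. The datum $\gin$ is Lipschitz and supported in some ball $\{1+|z|\leq\rho\}$. Set
\[
\ell(t)=\max_s|M(s)|+|e|\big(\|E(t)\|_{L^\infty}+\Lip E(t)\big),\qquad\Lambda=\int_0^I\ell(t)\dd t .
\]
Both $V^\eps(t,\cdot)$ and $V^0(t,\cdot)$ are $\ell(t)$-Lipschitz and bounded by $\ell(t)(1+|z|)$.

Fix $t\in[0,I]$ and $z\in\R^6$. Let $Z^\eps$ and $Z^0$ be the characteristics of $V^\eps$ and $V^0$ which pass through $z$ at time $t$. By \eqref{char},
\begin{equation}\label{values}
g^\eps(t,z)=\gin(Z^\eps(0)),\qquad g^0(t,z)=\gin(Z^0(0)).
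\end{equation}
By Gronwall's lemma, $1+|Z|$ changes by a factor at most $\exp\Lambda$ on $[0,t]$ along either curve. Hence both values in \eqref{values} vanish unless $z$ lies in the ball
\[
\mathcal B=\{1+|z|\leq\rho\exp\Lambda\}.
\]
For $z\in\mathcal B$ the same bound gives
\begin{equation}\label{bounds}
\max_{[0,t]}\,(1+|Z^0|)\leq\rho\exp(2\Lambda),\qquad\int_0^t|\dot Z^0|\dd r\leq\Lambda\rho\exp(2\Lambda).
\end{equation}

The electric field cancels in $V^\eps-V^0$. Therefore, for $0\leq\tau\leq t$,
\begin{equation}\label{identity}
\begin{split}
Z^0(\tau)-Z^\eps(\tau)={}&\int_\tau^t\big[V^\eps(r,Z^\eps(r))-V^\eps(r,Z^0(r))\big]\dd r\\
&+\int_\tau^t\big[M(r/\eps)-\ave M\big]Z^0(r)\dd r .
\end{split}
\end{equation}
By Lemma \ref{osc} and \eqref{bounds}, the last integral has norm at most $K\eps$, where
\[
K=T\max_s|M(s)-\ave M|\,(1+\Lambda)\,\rho\exp(2\Lambda).
\]
Thus
\[
|Z^\eps(\tau)-Z^0(\tau)|\leq K\eps+\int_\tau^t\ell(r)\,|Z^\eps(r)-Z^0(r)|\dd r,
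\]
and Gronwall's lemma gives $|Z^\eps(0)-Z^0(0)|\leq K\eps\exp\Lambda$. Returning to \eqref{values}, we obtain
\[
|g^\eps(t,z)-g^0(t,z)|\leq\eps\,K\exp(\Lambda)\,\Lip(\gin)\,\mathbf 1_{\mathcal B}(z),\qquad z\in\R^6 .
\]
Taking the $L^\alpha$ norm proves the theorem, with
\[
C(I)=K\exp(\Lambda)\,\Lip(\gin)\max\{1,|\mathcal B|\}.\qedhere
\]
\end{proof}

\section{Three dimensional magnetic fields}\label{threeD}

Let now $B^\eps=\theta(t/\eps)\curl A(x)$. The Vlasov equation reads
\begin{equation}\label{vlasov3}
\partial_tf^\eps+\frac pm\cdot\nabla_xf^\eps+\Big(eE-\frac e\eps\theta'(t/\eps)A+\frac em\theta(t/\eps)\,p\wedge\curl A\Big)\cdot\nabla_pf^\eps=0,
\end{equation}
with $f^\eps(0)=\fin$. The limit problem of \cite[Section 7]{B} is, with $\theta=\theta(s)$,
\begin{equation}\label{limf3}
\begin{gathered}
\partial_tf^0+\frac{p+e(\theta-\ave\theta)A}m\cdot\nabla_xf^0+\Big[eE+\frac em\big(\ave\theta\,\tA-\theta\,\partial_xA\big)p\hspace{2cm}\\
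+\frac{e^2}m\big(\theta\ave\theta-\ave{\theta^2}\big)\,\tA\,A+\frac{e^2}m\theta\big(\ave\theta-\theta\big)\,\partial_xA\,A\Big]\cdot\nabla_pf^0=0,\\
f^0(0,s,x,p)=\fin\big(x,p+e(\theta(s)-\theta(0))A(x)\big).
\end{gathered}
\end{equation}
The first assertion below is Theorem 7.1 of \cite{B}.

\begin{thm}
Replace \eqref{vlasov} and \eqref{limf} by \eqref{vlasov3} and \eqref{limf3}, and let $S_s(x,p)=(x,p+e\theta(s)A(x))$. Then Theorem \ref{thweak} holds if $A\in W^{1,\infty}(\R^3)$, and Theorem \ref{thstrong} holds if $A\in W^{2,\infty}(\R^3)$.
\end{thm}

\begin{proof}
The maps $S_s$ are bi-Lipschitz and preserve the measure. By mollification, compactly supported Lipschitz functions are admissible in \eqref{weak}, so we may change variables as before. Since $p\wedge\curl A+\partial_xA\,p=\tA\,p$, the momentum $q=p+e\theta A$ satisfies $\dot q=eE+\frac em\theta\,\tA\,p$ for the field in \eqref{vlasov3}. This gives \eqref{eqg} with
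\begin{gather*}
V(t,s,z)=\Big(\frac qm,\,eE\Big)+\theta(s)V_1(z)+\theta^2(s)V_2(z),\\
V_1=\frac em\big(-A,\ \tA\,q\big),\qquad V_2=-\frac{e^2}m\big(0,\ \tA\,A\big).
\end{gather*}
For frozen $s$, substituting $q=p+e\theta A$ and $\dot p=\dot q-e\theta\,\partial_xA\,\dot x$ in $\dot z=V^0$ yields the field in \eqref{limf3}. So Proposition \ref{change} remains valid. Since $V_1$ and $V_2$ are locally bounded, the proof of Theorem \ref{thweak} applies without change.

Under the hypotheses of the second assertion, $V$ is locally Lipschitz in $z$ and $|V|\leq\ell(t)(1+|z|)$ for some $\ell\in L^1_\loc(\R_+)$. Hence \eqref{values} and \eqref{bounds} still hold. For $z\in\mathcal B$, both characteristics stay in the ball $\{1+|z|\leq\rho\exp(2\Lambda)\}$. On this ball, $V^\eps(t,\cdot)$ has a Lipschitz constant which is independent of $\eps$ and integrable on $[0,I]$. The last integral in \eqref{identity} becomes
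\[
\sum_{j=1}^2\int_\tau^t\big[\theta^j(r/\eps)-\ave{\theta^j}\big]V_j(Z^0(r))\dd r .
\]
It is $O(\eps)$ by Lemma \ref{osc} and \eqref{bounds}, because $V_1$ and $V_2$ are Lipschitz on the ball. Gronwall's lemma and \eqref{values} then give $|g^\eps-g^0|\leq C\eps\,\mathbf 1_{\mathcal B}$, as in Section \ref{asym}.
\end{proof}

\end{document}
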